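\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\gr}{gr}
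\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mil}{Mil}
\DeclareMathOperator{\IC}{IC}

\begin{document}
\title[Base change and local acyclicity]{Base change for relative Du Bois complexes\\ and local acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the relative Du Bois complexes of a morphism to a smooth variety commute with restriction to a fiber. For the right complex, base change in one degree $m$ is equivalent to a vanishing condition on the Hodge filtration of the Milnor fibers along arcs. It then holds near the fiber, in all degrees $p\le m$, and for every change to another smooth base. Base change in all degrees, for either complex, is equivalent to local acyclicity. For a flat family over a curve it is also equivalent to the existence of any isomorphism in degree zero for Kov\'acs's original complex. This answers the question of Kov\'acs--Taji with a necessary and sufficient condition.
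\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Du Bois complex \cite{DB81} takes the place of the de Rham complex in the Hodge theory of a singular variety $X$. One calls $X$ \emph{strict-$m$-Du Bois} if its graded pieces $\uO^p_X$ agree with the K\"ahler differentials $\Omega^p_X$ for $p\le m$. For a morphism $f:X\to B$ to a smooth variety there are two relative versions of $\uO^p_X$. The \emph{left} complex $\uO^{p,-}_{X/B}$ is due to Kov\'acs \cite{Kov96,Kov97}. The \emph{right} complex $\uO^{p,+}_{X/B}$ is due to Ning \cite{Nin26} over a curve and to Kassabova--Ning \cite{KN26} in general. For $b\in B$ we write $(-)|_b=-\otimes^L_{\cO_B}k(b)$, which for flat $f$ is derived restriction to $X_b$.

\smallskip
{\bf Base change.} Kov\'acs--Taji \cite[Problem 5.2]{KT25}, see also \cite[Question 1.1]{JK25}, asked for conditions under which
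\[
\uO^{p,-}_{X/B}|_b\simeq \uO^p_{X_b}.
\]
The same question makes sense for the right complex.

\smallskip
Ji--Kov\'acs \cite{JK25} proved base change at a general point of a curve. For special fibers, the main theorem of \cite{Nin26} gives base change for $\uO^{p,+}_{X/B}$, $p\le m$, when $B$ is a curve and $X_b$ is strict-$m$-Du Bois. This was extended to flat families over any smooth base in \cite{KN26}. Dirks \cite{Dir26} defined a relative complex through Hodge modules. He proved base change for it generically, and near symbolically $m$-Du Bois fibers of flat projective families. These are all sufficient conditions. For the left complex, \cite[Theorem 1.1(1)]{Nin26} requires $X_b$ to be strict-$m$-Du Bois for every $m$. That forces $X_b$ to be smooth, since it gives $\Omega^{n+1}_{X_b}=0$ wherever $X_b$ has dimension $n$.

We find the exact condition, with no hypothesis on the singularities of $X$ or $X_b$.

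\begin{definition}
An \emph{arc} at $b$ is a morphism $\gamma:(C,c)\to(B,b)$ from a smooth pointed curve. For $z\in X_b$, let $\Mil_{\gamma,z}$ be the Milnor fiber of $X\times_BC\to C$ at $(z,c)$. We say that $f$ is \emph{$m$-acyclic} at $x\in X_b$ if for every arc $\gamma$ at $b$ there is a Zariski neighborhood of $x$ in $X_b$ whose points $z$ satisfy
\[
\Gr_F^p\widetilde H^*(\Mil_{\gamma,z},\bC)=0\qquad\text{for all }p\le m.
\]
We say that $f$ is \emph{locally acyclic} at $x$ if likewise $\widetilde H^*(\Mil_{\gamma,z},\bQ)=0$. The empty set has $\widetilde H^{-1}=\bQ$, of type $(0,0)$.
\end{definition}

\subsection{The right complex}
Let $g:B'\to B$ be a morphism of smooth varieties and $X'=X\times_BB'$. Pulling back forms gives
\[
\alpha^p_g:\uO^{p,+}_{X/B}\otimes^L_{\cO_B}\cO_{B'}\longrightarrow\uO^{p,+}_{X'/B'}.
\]
For $B'=\{b\}$ this is the base change map $\alpha^p_b:\uO^{p,+}_{X/B}|_b\to\uO^p_{X_b}$.

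\begin{theorem}\label{thmA}
Let $f:X\to B$ be any morphism from a complex variety to a smooth variety. Let $x\in X_b$ and $m\ge0$. The following are equivalent.
\begin{enumerate}
\item The single map $\alpha^m_b$ is a quasi-isomorphism at $x$.
\item There is an open neighborhood $U\subseteq X$ of $x$ such that $\alpha^p_g$ is a quasi-isomorphism on $U\times_BB'$ for every $p\le m$ and every morphism $g:B'\to B$ from a smooth variety.
\item $f$ is $m$-acyclic at $x$.
\end{enumerate}
\end{theorem}

In particular base change is an open condition on $X$, and it can be tested on curves. Neither flatness nor properness is assumed.

\subsection{The question of Kov\'acs--Taji}
Their question does not specify a map, so we allow arbitrary isomorphisms in (3)--(5) below.

\begin{theorem}\label{thmB}
In the setting of Theorem \ref{thmA}, let $n=\dim_xX_b$. The following are equivalent.
\begin{enumerate}
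\item $f$ is locally acyclic at $x$.
\item $\alpha^p_b$ is a quasi-isomorphism at $x$ for one integer $p\ge n/2$.
\item $\uO^{p,+}_{X/B}|_b\simeq\uO^p_{X_b}$ at $x$ for all $p\in\bZ$.
\item $\uO^{p,-}_{X/B}|_b\simeq\uO^p_{X_b}$ at $x$ for all $p\in\bZ$.
\end{enumerate}
If $B$ is a curve and $f$ is flat, they are also equivalent to
\begin{enumerate}
\setcounter{enumi}{4}
\item $\uO^{0,-}_{X/B}|_b\simeq\uO^0_{X_b}$ at $x$.
\end{enumerate}
\end{theorem}

The bound $n/2$ in (2), the degree $0$ in (5), and the restriction to curves in (5) are all sharp; see Section \ref{sec_ex}.

Over a curve we also treat each degree of the left complex separately. Let $\Phi$ be the complex of vanishing cycles of $\bQ^H_X$ along $X_b$, with the Hodge filtration indexed as for right $\cD$-modules. Construction \ref{cons_beta} gives, locally on $X$, a comparison map $\beta^p:\uO^p_{X_b}\to\uO^{p,-}_{X/B}|_b$.

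\begin{theorem}[$=$ Theorem \ref{thm_left}]\label{thmC}
Let $B$ be a curve and $p\in\bZ$. Then $\beta^p$ is a quasi-isomorphism at $x$ if and only if $F_{-p}\Phi\simeq0$ at $x$. In that case $\beta^q$ is a quasi-isomorphism at $x$ for all $q\ge p$.
\end{theorem}

At an isolated point of $\Supp\Phi$ the condition reads $F^p\widetilde H^*(\Mil_{\mathrm{id},x},\bC)=0$. For a single $p>0$ we do not decide whether an arbitrary isomorphism forces $\beta^p$ to be one.

\subsection{Conditions on the fiber}
The criteria can be verified from the singularities of the fiber alone.

\begin{corollary}\label{corD}
Let $f$ be flat, and let $X_b$ be reduced, of pure dimension $n$ and strict-$m$-Du Bois.
\begin{enumerate}
\item The conditions of Theorem \ref{thmA} hold along $X_b$. If $2m\ge n$, so do those of Theorem \ref{thmB}.
\item If $B$ is a curve and $X_b$ is also normal and pre-$m$-rational, then $\beta^p$ is a quasi-isomorphism for all $p\ge n-m$.
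\end{enumerate}
\end{corollary}

Part (1) contains the base change theorems of \cite{Nin26,KN26}, and our proof does not use them. Part (2) applies, for instance, to all $m$-rational local complete intersections, since these are strict-$m$-Du Bois \cite{MP25}.

Our main tool is the $V$-filtration. A sufficient condition for base change in terms of iterated $V$-filtrations is in \cite[\S4]{Dir26}. When $X$ is smooth and $f$ is flat, our criteria correspond to known descriptions of higher Du Bois local complete intersections, through the $V$-filtration \cite{MOPW23,JKSY22,CDMO24} and, for isolated singularities, through the Milnor fiber \cite{FL24}. See also \cite[Proposition 1.2]{Nin26}.

\subsection*{Paper outline}
Section \ref{sec_prelim} expresses both relative complexes through Hodge modules. Section \ref{sec_crit} gives a criterion for base change of an arbitrary complex of Hodge modules, and Section \ref{sec_arcs} reduces it to arcs. Section \ref{sec_van} proves Theorem \ref{thmA} and most of Theorem \ref{thmB}. The left complex over a curve is the subject of Section \ref{sec_left}. Section \ref{sec_fib} proves Corollary \ref{corD}, and Section \ref{sec_ex} contains examples.

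\section{Preliminaries}\label{sec_prelim}

A variety is a reduced separated scheme of finite type over $\bC$, and smooth varieties are taken to be connected. Points are closed unless we say otherwise. The Du Bois complex of a scheme is that of its reduction. We put $r=\dim B\ge1$.

Our assertions are local. We therefore fix a closed embedding $X\subseteq W=Y\times B$ over $B$, with $Y$ smooth, and regard complexes as living on the ambient smooth varieties. For $g:B'\to B$ we also write $g$ for $\mathrm{id}_Y\times g$. The inclusion of $Y\times\{b\}$ is $i_b$, and $\fm\subseteq\cO_B$ is the ideal of $b$. Grothendieck duality is $\bD=R\mathcal{H}om(-,\omega_W[\dim W])$.

\subsection{The two relative complexes}
Let $K_q$ be the representative of $\uO^q_X$ obtained from Godement resolutions on a hyperresolution. Forms on $W$ act on $K=\bigoplus K_q$ by wedge product. With Koszul differentials, set
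\begin{align*}
\uO^{p,+}_{X/B}&=\Tot\big[K_0\otimes\Sym^p\Omega^1_B\to\cdots\to K_{p-1}\otimes\Omega^1_B\to K_p\big],\\
\uO^{p,-}_{X/B}&=\Tot\big[K_{p+r}\to K_{p+r+1}\otimes T_B\to K_{p+r+2}\otimes\Sym^2T_B\to\cdots\big]\otimes\omega_B^{-1},
\end{align*}
where $K_p$, respectively $K_{p+r}$, is in column $0$. The map $\alpha^p_g$ is pullback on both tensor factors. For $r=1$ these are the iterated cones of \cite[Construction 3.1]{Nin26} and \cite{Kov96} written out, and $\alpha^p_b$ is the map of \cite[\S4]{Nin26}.

\begin{remark}
Let $\Lambda=\bigoplus\Omega^q_B$. Then $\uO^{p,+}_{X/B}$ is the weight $p$ part of $K\otimes^L_\Lambda\cO_B$. The construction of \cite{KN26} starts from $K$ and, for $i=0,\dots,p-1$ in turn, cones off the $\Lambda$-module induced from the part of weight $i$. The result is acyclic in weights $<p$, and its part of weight $p$ is their complex. No step changes the weight $p$ part of $-\otimes^L_\Lambda\cO_B$, so the definitions agree. The same argument with coinduced modules applies to the left complex.
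\end{remark}

Let $G=\bigoplus_{q,j}K_q[-q]\otimes\Sym^jT_B$, with the Koszul differential and with the summand $(q,j)$ in weight $j-q$. It is a complex of graded $\cO_X\otimes\Sym T_B$-modules with finitely generated cohomology, and
\begin{equation}\label{eq_G}
\uO^{p,-}_{X/B}=G_{-p-r}\otimes\omega_B^{-1}[p+r].
\end{equation}
The next lemma extends an observation of \cite[\S3]{Nin26} over curves.

\begin{lemma}\label{lem_rho}
There are natural maps $\rho^p:\uO^{p,+}_{X/B}\to\uO^{p,-}_{X/B}$. They are all quasi-isomorphisms at $x$ if $(\uO^{p,+}_{X/B})_x\simeq0$ for $p\gg0$, or if $(\uO^{p,-}_{X/B})_x\simeq0$ for $p\ll0$.
\end{lemma}

\begin{proof}
Let $R\Gamma_+$ be local cohomology along the irrelevant ideal of $\Sym T_B$. We have $R\Gamma_+\Sym T_B=\bigoplus_j\omega_B\otimes(\Sym^jT_B)^\vee[-r]$, with the $j$-th summand in weight $-r-j$. So replacing $G$ by $R\Gamma_+G$ in \eqref{eq_G} gives $\uO^{p,+}_{X/B}$, and $R\Gamma_+G\to G$ defines $\rho^p$. The cone of this map in weight $k$ is $R\Gamma(\mathbb P^{r-1}_{\cO_{X,x}},\widetilde G(k))$ at $x$. Under either hypothesis it vanishes for $r$ consecutive values of $k$. Since $r$ consecutive twists of $\cO$ generate the derived category of $\mathbb P^{r-1}$, we get $\widetilde G\simeq0$.
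\end{proof}

\subsection{Hodge modules}
We use Saito's theory \cite{Sai88,Sai90} with right $\cD$-modules, and denote a complex of mixed Hodge modules and its underlying filtered complex by the same letter. Thus $F_k(M(1))=F_{k-1}M$. We write $\DD$ for duality and put $D_X=\DD\bQ^H_X\in D^b\MHM(W)$. Note that $g^!D_X=D_{X'}$.

Each $F_k$ is exact on mixed Hodge modules, so $h^j(F_kM)=F_k\cH^jM\subseteq\cH^jM$. The de Rham complex in the $Y$-direction is filtered by
\[
F_k\DR_YM=\big[\cdots\to F_{k-2}M\otimes\textstyle\bigwedge^2T_Y\to F_{k-1}M\otimes T_Y\to F_kM\big],
\]
with $F_kM$ in degree $0$. Our filtrations are bounded below. By induction, a filtered map is a quasi-isomorphism on $F_k$ for all $k\le m$ if and only if it is one on $\gr^F_k\DR_Y$ for all $k\le m$.

For $g:B'\to B$ and $M\in D^b\MHM(W)$ there is a natural filtered $\cD_Y$-linear map
\[
c_g:F_\bullet\, g^!M\longrightarrow g^!F_\bullet M,
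\]
where the second $g^!$ is the functor on $\cO$-modules; see \cite[Lemma 2.17]{Sch12} and \cite[\S4.1]{Dir26}. For a closed embedding it is adjoint to $g^!M\subseteq g_*g^!M\to M$, with $g_*$ the direct image of Hodge modules. For a projection it is the evident isomorphism. In general one factors $g$ through its graph. These maps are compatible with composition, and are isomorphisms once $F$ is forgotten. By strictness of $g^!M$,
\begin{equation}\label{eq_inj}
c_g:F_kg^!M\to g^!F_kM\ \text{ is injective on cohomology sheaves.}
\end{equation}
We abbreviate $c_{i_b}$ to $c_b$.

\begin{proposition}\label{prop_compare}
There are isomorphisms
\[
\uO^{p,-}_{X/B}\simeq\gr^F_{-p-r}\DR_Y(\bQ^H_X)\otimes\omega_B^{-1}[p+r],\qquad
\bD(\uO^{p,+}_{X/B})\simeq\gr^F_p\DR_Y(D_X)[-p].
\]
Under the second, $\alpha^p_g$ is dual to $\gr^F_p\DR_Y(c_g)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 4.2]{Sai00}, the filtered complex underlying $\bQ^H_X$ is the induced complex $\uO^\bullet_X\otimes_{\cO_W}\cD_W$, functorially in $X$. Its associated graded is
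\[
\textstyle\bigoplus_{q,j}K_q[-q]\otimes\Sym^jT_W,\qquad\text{with $(q,j)$ in weight $j-q$.}
\]
The differential is that of $K_q$ plus the symbol $\sum dw_i\wedge\otimes\,\partial_{w_i}$ of the exterior derivative. On associated graded objects, $\DR_Y$ is the Koszul complex computing $-\otimes^L_{\Sym T_Y}\cO_Y$. It therefore replaces $T_W$ by $T_B$ and produces $G$. Now \eqref{eq_G} is the first formula.

On associated graded objects, $\DD$ is $R\mathcal{H}om_{\Sym T_W}(-,\omega_W[\dim W]\otimes\Sym T_W)$, up to a sign on $T_W$ \cite[\S2.4]{Sai88}. Hence
\[
\gr^F_p\DR_Y(D_X)\simeq\textstyle\bigoplus_{q+j=p}\bD(K_q[-q])\otimes\Sym^jT_B
\]
with the transposed differential. This is the second formula.

If $g$ is a projection, $\alpha^p_g$ and $c_g$ are both K\"unneth isomorphisms. If $g$ is a closed embedding, $c_g$ is adjoint to $D_{X'}\subseteq g_*D_{X'}\to D_X$. In the last display, the first arrow is induced by $T_{B'}\subseteq T_B|_{B'}$ and the second is the transpose of restriction of forms. So the dual map is $\uO^{p,+}_{X/B}\to\uO^{p,+}_{X'/B}\to\uO^{p,+}_{X'/B'}$, which is adjoint to $\alpha^p_g$.
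\end{proof}

The second formula identifies the right complex with that of \cite{Dir26}. Dirks asks for this comparison, and forthcoming work of Ning on it is announced in \cite{KN26}. The formula also shows that $F_{-1}D_X\simeq0$.

\subsection{Two lemmas on coherent sheaves}
The first is a form of the argument of Elkik \cite{Elk78} and Kov\'acs--Schwede \cite{KS16}; compare \cite[\S6]{Nin26}. Fix $w=(y,b)\in W$.

\begin{lemma}\label{lem_elkik}
Let $u:P\to E$ be a morphism in $D^b_{\rm coh}(W)$. Suppose that, at $w$, the map $u$ is injective on cohomology and $u|_b$ is surjective on cohomology. Then $u$ is a quasi-isomorphism at $w$.
\end{lemma}

\begin{proof}
Localize at $w$ and let $Q$ be the cone. On cohomology, $E\to Q$ is surjective and $E|_b\to Q|_b$ is zero. Suppose $j$ is the largest degree with $h^jQ\ne0$. In degree $j$, the map $(\tau_{\le j}E)|_b\to Q|_b$ induces $h^jE\otimes k(b)\to h^jQ\otimes k(b)$. This is both surjective and zero, contradicting Nakayama's lemma.
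\end{proof}

In the second lemma, $\tors$ denotes torsion over the base.

\begin{lemma}\label{lem_limit}
Let $P$ be a coherent sheaf on $W$ with $P_w$ torsion-free over $\cO_{B,b}$. Let $\pi:(P/\fm P)_y\to P_0$ be a quotient module and $B^\circ\subseteq B$ a dense open set. Suppose that for every arc $\gamma$ at $b$ meeting $B^\circ$, the quotient $(\gamma^*P/\tors)\otimes k(c)$ of $P/\fm P$ equals $P_0$ at $y$. Then $\pi$ is bijective.
\end{lemma}

\begin{proof}
We may assume that $B$ is affine and that $P$ is flat over $B^\circ$. By \cite[I.5.2.2]{RG71} and resolution of singularities, there is a projective birational $g:B'\to B$ with $B'$ smooth and $P'=g^*P/\tors$ flat over $B'$. Let $E_a\subseteq B'$ be defined by $\fm^a\cO_{B'}$, and put $E=(E_1)_\red$. Given $b'\in E$, choose an arc at $b'$ meeting $g^{-1}B^\circ$, and let $\gamma$ be its composite with $g$. By flatness, $P'$ pulls back to $\gamma^*P/\tors$. Thus $P'\otimes k(b')=P_0$ at $y$.

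Replace $Y$ by $\Spec\cO_{Y,y}$. As $E$ is proper, the closed points of $Y\times E$ are the points $(y,b')$. The kernel of $(P/\fm P)\otimes_\bC\cO_E\to P'|_E$ maps to zero in $P_0\otimes_\bC\cO_E$, because it does so at every point of the reduced scheme $E$. We get a surjection $P'|_E\to P_0\otimes_\bC\cO_E$. Its target is flat over $E$ and it is bijective on fibers, so it is an isomorphism.

Choose a $\bC$-linear lift $\sigma:P_0\to\Gamma(P)$. It induces maps $P_0\otimes_\bC\cO_{E_a}\to P'|_{E_a}$ of flat $\cO_{E_a}$-modules. They are bijective modulo a nilpotent ideal, hence bijective. Put $H=g_*P'$. We take global sections and apply the theorem on formal functions, in its form for pro-systems \cite[\S4.1]{EGA3}, to $\cO_{B'}$ and to $P'$. Since $g_*\cO_{B'}=\cO_B$, the map
\[
\{P_0\otimes_\bC\cO_B/\fm^a\}_a\longrightarrow\{H/\fm^aH\}_a
\]
is an isomorphism of pro-$\cO_B$-modules. Tensoring with $k(b)$ shows that $\sigma$ induces a bijection $P_0\to H/\fm H$. By Nakayama's lemma $P\to H$ is surjective at $w$. Its kernel is $\cO_B$-torsion, so $P_w=H_w$. Hence the section $\sigma$ of $\pi$ is bijective.
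\end{proof}

\section{A criterion for base change}\label{sec_crit}

In this section and the next, $M\in D^b\MHM(W)$ and $m\in\bZ$ are arbitrary.

\begin{definition}
We say that $M$ is \emph{$m$-transverse} at $w=(y,b)$ if the map $c_b:F_mi_b^!M\to i_b^!F_mM$ is a quasi-isomorphism at $y$.
\end{definition}

Shrink $B$ and choose coordinates $t_1,\dots,t_r$ generating $\fm$. On $\cO$-modules, $i_b^!$ is the Koszul complex $\Kos$ of the $t_i$, in degrees $0,\dots,r$. A mixed Hodge module $N$ has an increasing, exhaustive, discretely indexed filtration $V_\lambda N$ along $Y\times\{b\}$. We use the following facts.
\begin{itemize}
\item[(V1)] $V_\lambda\cdot t_i\subseteq V_{\lambda-1}$ and $V_\lambda\cdot\partial_i\subseteq V_{\lambda+1}$. The operator $\sum\partial_it_i-\lambda-r$ is nilpotent on $\gr^V_\lambda N$.
\item[(V2)] The functors $F_k\gr^V_\lambda$ are exact, because $\gr^VN$ with its induced filtration underlies the specialization of $N$; see \cite[2.30]{Sai90} and \cite[\S2.4]{CD23}. Since $F_kN/F_kV_\lambda N$ is a finite extension of such pieces, $F_kV_\lambda$ is exact too.
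\item[(V3)] Consider the subcomplex
\[
A(N)=\big[V_0N\to(V_{-1}N)^{\oplus r}\to\cdots\to V_{-r}N\big]\subseteq\Kos(N).
\]
It is filtered quasi-isomorphic to its quotient $[\gr^V_0N\to\cdots\to\gr^V_{-r}N]$, and the latter is isomorphic to $i_b^!N$ in the filtered derived category \cite[Theorems 1.1, 1.2]{CD23}.
\end{itemize}
By (V2), all of these constructions extend termwise to $D^b\MHM(W)$.

\begin{lemma}\label{lem_A}
The map $c_b$ is a filtered quasi-isomorphism $i_b^!M\to A(M)$ followed by the inclusion $A(M)\subseteq\Kos(M)$.
\end{lemma}

\begin{proof}
We have $i_b^!M=V_0(i_{b*}i_b^!M)$, so $c_b$ factors naturally as $i_b^!M\to A(i_{b*}i_b^!M)\to A(M)\subseteq\Kos(M)$. By d\'evissage we may assume that $M$ is a single module. By (V3), $i_b^!M$ and $A(M)$ are strict and have isomorphic filtered cohomology. In each degree our map thus becomes a filtered endomorphism of a holonomic module. It is injective, as $c_b$ is an unfiltered isomorphism, and hence bijective. The endomorphism algebra is finite-dimensional, so the inverse is a polynomial in the map and is also filtered.
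\end{proof}

\begin{theorem}\label{thm_V}
The following are equivalent.
\begin{enumerate}
\item $M$ is $m$-transverse at $w$.
\item $\gr^F_m\DR_Y(c_b)$ is a quasi-isomorphism at $y$.
\item $F_m\cH^jM\subseteq V_{-r}\cH^jM$ at $w$, for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work with stalks. By Lemma \ref{lem_A} the cone of $c_b$ is $Q=\Kos(M)/A(M)$. Its $a$-th column is a sum of copies of $M/V_{-a}M$. If (3) holds, then $F_kQ\simeq0$ for all $k\le m$ by (V2). This gives (1) and (2).

Suppose (3) fails. Let $\lambda>-r$ be maximal with $F_m\gr^V_\lambda M\not\simeq0$. An element of $F_{m-1}\gr^V_\lambda\cH^jM$ is killed by every $\partial_i$, since $F_m\gr^V_{\lambda+1}\cH^jM=0$. By (V1) it is zero. Therefore $F_k\gr^V_\lambda M\simeq0$ for $k<m$, and
\begin{equation}\label{eq_low}
\gr^F_m\DR_Y(\gr^V_\lambda M)\simeq F_m\gr^V_\lambda M\not\simeq0.
\end{equation}
By (V2), $F_mV_\lambda M$ surjects on cohomology onto this complex. It follows that the projection $V_\lambda M\to\gr^V_\lambda M$ is nonzero on cohomology after applying either $F_m$ or $\gr^F_m\DR_Y$.

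Let $Q'\subseteq Q$ be the subcomplex formed by the images of $V_\lambda M$ in all columns. By maximality of $\lambda$ we have $F_kQ'\simeq F_kQ$ for $k\le m$. The last column of $Q'$ is $V_\lambda M/V_{-r}M$, and the preceding one maps into $V_{<\lambda}M/V_{-r}M$. So the projection factors as
\[
V_\lambda M\to Q'[r]\to\gr^V_\lambda M.
\]
Hence neither $F_mQ$ nor $\gr^F_m\DR_YQ$ is acyclic, and both (1) and (2) fail.
\end{proof}

We normalize pullbacks by $M_g=g^!M[\dim B-\dim B']$, and write $M_b$ when $g=i_b$. After trivializing canonical bundles, the underlying complex of $M_g$ is $Lg^*M$, and $c_g$ becomes a map $F_kM_g\to Lg^*F_kM$.

\begin{corollary}\label{cor_V}
\leavevmode
\begin{enumerate}
\item If $M$ is $m$-transverse at $w$, then $M$ and all subquotients of all $\cH^jM$ are $k$-transverse at $w$ for $k\le m$.
\item In that case each $F_m\cH^jM$ is flat over $B$ at $w$, and at $y$ we have
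\begin{equation}\label{eq_fiber}
F_m\cH^j(M_b)\simeq F_m\cH^jM\otimes k(b).
\end{equation}
\item For any $M$ there is a dense open $B^\circ\subseteq B$ such that $M$ is $k$-transverse on $Y\times B^\circ$ for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm_V}(3) and (V2). For (2), let $N=\cH^jM$. Then $F_m\gr^V_{-a}N=0$ for $a<r$. By (V3), $\Kos(F_mN)=F_mA(N)$ has cohomology only in degree $r$. This gives flatness, and \eqref{eq_fiber} follows.

For (3), compare \cite[Theorem B]{Dir26}. The characteristic varieties of the $\cH^jM$ lie in the conormal bundles of finitely many smooth strata. Choose $B^\circ$ over which all strata are smooth over $B$. For $b\in B^\circ$ the fiber $Y\times\{b\}$ is noncharacteristic. So the $V$-filtration is the $\fm$-adic one, with $V_{-r}\cH^jM=\cH^jM$.
\end{proof}

\begin{theorem}\label{thm_open}
\leavevmode
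\begin{enumerate}
\item Let $M$ be $m$-transverse at $(y,b)$, and let $g:B'\to B$ send $b'$ to $b$. At $(y,b')$, the map $c_g$ is a quasi-isomorphism on $F_k$ for $k\le m$, and $M_g$ is $m$-transverse.
\item The set of points of $W$ where $M$ is $m$-transverse is open.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $c_b$ is the composite
\begin{equation}\label{eq_trans}
F_kM_b\xrightarrow{\ c_{b'}\ }(F_kM_g)|_{b'}\xrightarrow{\ c_g|_{b'}\ }(F_kM)|_b.
\end{equation}
In the situation of (1), $c_g|_{b'}$ is therefore surjective on cohomology for $k\le m$. By \eqref{eq_inj} and Lemma \ref{lem_elkik}, $c_g$ is a quasi-isomorphism on $F_k$. Then so is $c_{b'}$.

For (2), use Corollary \ref{cor_V}(3) to stratify $B$ by smooth subvarieties $g:T\to B$ such that $M_g$ is everywhere $m$-transverse. By \eqref{eq_trans} and Nakayama's lemma, $M$ is $m$-transverse at a point of $Y\times T$ exactly when $F_mc_g$ is a quasi-isomorphism there. So our set is constructible.

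If it is not open, there is a smooth pointed curve $(\eta,\gamma):(C,c)\to Y\times B$ sending $c$ into the set and general points $c'$ outside it. By (1), $F_mc_\gamma$ is a quasi-isomorphism near $(\eta(c),c)$, hence at $(\eta(c'),c')$ for general $c'$. By Corollary \ref{cor_V}(3), $M_\gamma$ is $m$-transverse there too. Now \eqref{eq_trans} makes $M$ $m$-transverse at $(\eta(c'),\gamma(c'))$, a contradiction.
\end{proof}

\section{Reduction to arcs}\label{sec_arcs}

We now prove a converse to Theorem \ref{thm_open}(1). We first show that torsion over the base is visible on fibers.

\begin{lemma}\label{lem_detect}
Let $M\in D^{\ge0}\MHM(W)$ and let $S$ be the closure of an associated point of $F_m\cH^0M$. Let $T\subseteq B$ be the closure of the image of $S$, and let $e$ be its codimension. Then $F_m\cH^{-e}(M_{b'})\ne0$ at $y'$ for general $(y',b')\in S$.
\end{lemma}

\begin{proof}
Shrink $B$ so that $g:T\to B$ is the embedding of a smooth subvariety and $M_g$ is everywhere $m$-transverse. The module $g_*\cH^0g^!M$ is the submodule of sections of $\cH^0M$ supported over $T$, with the induced filtration. So the support of its $F_m$ contains $S$. The same is then true of $F_m\cH^0g^!M=F_m\cH^{-e}M_g$. Apply \eqref{eq_fiber} to $M_g$.
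\end{proof}

\begin{corollary}\label{cor_costalk}
Let $L$ be a complex of mixed Hodge modules on a smooth variety. Then $F_mL\simeq0$ if and only if $F_mi_z^!L\simeq0$ for every point $z$.
\end{corollary}

\begin{proof}
One direction is \eqref{eq_inj}. For the other, let $j$ be minimal with $F_m\cH^jL\ne0$. By the first direction we may replace $L$ by $\tau_{\ge j}L$. Now apply Lemma \ref{lem_detect} to $L[j]$, with $Y$ a point.
\end{proof}

\begin{theorem}\label{thm_arcs}
$M$ is $m$-transverse at $w=(y,b)$ if and only if $M_\gamma$ is $m$-transverse at $(y,c)$ for every arc $\gamma$ at $b$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm_open}(1). So the complexes satisfying the condition on arcs form a triangulated category containing those that are $m$-transverse at $w$. By induction on the number of cohomology modules, it suffices to take $M\in D^{\ge0}$ satisfying the condition and prove that $N=\cH^0M$ is $m$-transverse at $w$.

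Put $P=F_mN$ and choose $B^\circ$ as in Corollary \ref{cor_V}(3). Call an arc \emph{general} if it meets $B^\circ$. For such an arc we shrink $C$ so that $C\setminus\{c\}$ maps to $B^\circ$.

\emph{Step 1: $P_w$ is torsion-free over $\cO_{B,b}$.}
The $\cH^jM$ are flat over $B^\circ$. So for a general arc and $j<0$, the module $\cH^jM_\gamma$ is supported over $c$. Its $F_m$ is flat over $C$ at $(y,c)$, hence zero there. By \eqref{eq_fiber}, $F_m\cH^jM_b=0$ at $y$ for $j<0$. Applying \eqref{eq_fiber} to an arbitrary arc now gives
\begin{equation}\label{eq_neg}
F_m\cH^jM_\gamma=0\ \text{ near $(y,c)$, for all $j<0$ and all arcs $\gamma$ at $b$.}
\end{equation}
If $P_w$ had torsion, there would be an $S\ni w$ as in Lemma \ref{lem_detect} with $e>0$. Choose a smooth pointed curve $(\eta,\gamma):(C,c)\to(S,w)$ through a general point of $S$. By that lemma and Corollary \ref{cor_V}, $F_m\cH^{-e}M_\gamma$ is nonzero at $(\eta(c'),c')$ for general $c'$. This contradicts \eqref{eq_neg}.

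\emph{Step 2: the limit of $P$ along a general arc is independent of the arc.}
Let $N_0=\cH^0N_b$, with underlying module $N/\fm N$, and let $P_0=(F_mN_0)_y$. Let $\gamma$ be general and let $s$ be a parameter at $c$. Let $N'$ be the quotient of $\cH^0N_\gamma$ by its largest submodule supported over $c$. The kernel of $\cH^0N_\gamma\to\cH^0M_\gamma$ is supported over $c$. So $N'$ is a subquotient of $\cH^0M_\gamma$, and is $m$-transverse at $(y,c)$.

A $\cD$-module supported over $c$ is $s$-divisible. Hence $\cH^0N'_c=N_0$ as mixed Hodge modules. At $(y,c)$, \eqref{eq_fiber} gives
\[
F_mN'/sF_mN'=P_0\subseteq N_0=N'/sN'.
\]
As $N'$ has no $s$-torsion, this injection shows that $N'/F_mN'$ has none at $(y,c)$.

Consider $\gamma^*P\to N'$. Away from $c$ it is an isomorphism onto $F_mN'$, by Theorem \ref{thm_open}(1). So its image at $(y,c)$ lies in $F_mN'$. The image also contains $F_mN'$, because the surjection $F_m\cH^0N_\gamma\to F_mN'$ factors through $\gamma^*P$ by means of $c_\gamma$. Thus $\gamma^*P/\tors=F_mN'$ at $(y,c)$. We conclude that $\pi:P/\fm P\to N/\fm N$ has image $P_0$ at $y$, and that this quotient is the special fiber of $\gamma^*P/\tors$.

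\emph{Step 3.} By Lemma \ref{lem_limit}, $\pi:(P/\fm P)_y\to P_0$ is bijective. The map $c_b:P_0\to(P/\fm P)_y$ is a section of $\pi$, so it is surjective. By Lemma \ref{lem_A} this says that $P=F_mV_{-r}N+\fm P$ at $w$. Nakayama's lemma gives $P\subseteq V_{-r}N$ at $w$, and Theorem \ref{thm_V} finishes the proof.
\end{proof}

\section{From base change to vanishing cycles}\label{sec_van}

Suppose for the moment that $B$ is a curve with parameter $t$ at $b$, and put $Z=X_b$. For a mixed Hodge module $N$, the maps
\begin{equation}\label{eq_tdt}
\begin{aligned}
t&:F_kV_\lambda N\to F_kV_{\lambda-1}N&&(\lambda<0),\\
\partial_t&:F_k\gr^V_\lambda N\to F_{k+1}\gr^V_{\lambda+1}N&&(\lambda>-1)
\end{aligned}
\end{equation}
are bijective \cite[\S3.2]{Sai88}. The exact functors $\psi=\psi_1\oplus\psi_{\ne1}$ and $\varphi=\varphi_1\oplus\psi_{\ne1}$ of nearby and vanishing cycles are filtered by
\[
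F_k\psi N=\textstyle\bigoplus_{-1\le\lambda<0}F_{k-1}\gr^V_\lambda N,\qquad F_k\varphi_1N=F_k\gr^V_0N.
\]
Put $\varphi'=\DD\varphi\DD$. By \cite[Proposition 2.6]{Sai90}, $\varphi'\simeq\varphi_1\oplus\psi_{\ne1}(-1)$. Therefore
\begin{equation}\label{eq_phi}
F_k\varphi N\simeq\textstyle\bigoplus_{0\le\lambda<1}F_k\gr^V_\lambda N,\qquad
F_k\varphi'N\simeq\bigoplus_{-1<\lambda\le0}F_k\gr^V_\lambda N.
\end{equation}
Let $\Phi=\varphi\bQ^H_X[1]$, the cone of the specialization map $\bQ^H_Z\to\psi\bQ^H_X[1]$. The reduced cohomology of the Milnor fiber at $z$, with its mixed Hodge structure, is $H^*(i_z^*\Phi)$.

\begin{proposition}\label{prop_milnor}
Let $B$ be a curve. The following are equivalent.
\begin{enumerate}
\item $D_X$ is $m$-transverse at $x$.
\item $F_m\DD\Phi\simeq0$ at $x$.
\item $\Gr^p_FH^*(i_z^*\Phi)=0$ for all $p\le m$ and all $z\in Z$ near $x$.
\end{enumerate}
If they hold and $x\in\Supp\Phi$, then $\dim_x\Supp\Phi\le\dim_xZ-2m-1$.
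\end{proposition}

The last assertion generalizes the bound on the singular locus of an $m$-Du Bois hypersurface \cite{MOPW23}.

\begin{proof}
By Theorem \ref{thm_V}, (1) means that $F_m\gr^V_\lambda D_X\simeq0$ for all $\lambda>-1$. By \eqref{eq_tdt} it is enough to require this for $-1<\lambda\le0$. As $\DD\Phi=\varphi'D_X[-1]$, that is (2). The equivalence with (3) is Corollary \ref{cor_costalk}, because $i_z^!\DD\Phi$ is dual to $i_z^*\Phi$.

Put $n=\dim_xZ$. Shrink so that $\dim X\le n+1$ and $F_m\DD\Phi\simeq0$. The module $\cH^jD_X$ has weights $\ge j$ and vanishes for $j<-n-1$ \cite[\S4.5]{Sai90}. Let $S$ be a component of $\Supp\Phi$, of dimension $d$. It is a component of $\Supp\varphi'N$ for some pure subquotient $N$ of some $\cH^jD_X$, of weight $\ell\ge-n-1$.

The weight filtrations of $\varphi_1N$ and $\psi_{\ne1}N(-1)$ are monodromy filtrations centered at $\ell$ and $\ell+1$. Hence $\varphi'N$ has a nonzero pure subquotient $L$ with strict support $S$ and weight $\ell'\ge\ell$. Generically $L$ is a variation of Hodge structure $\mathcal V$ of weight $\ell'-d$. We have $F_mL=0$, so $F^{-m-d}\mathcal V=0$. Hodge symmetry gives $\ell'-d\le-2(m+d+1)$. With $\ell'\ge-n-1$ this yields $d\le n-2m-1$.
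\end{proof}

We return to a base of any dimension.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop_compare} and Theorem \ref{thm_V}, (1) holds if and only if $D_X$ is $m$-transverse at $x$. By Theorem \ref{thm_arcs} and Proposition \ref{prop_milnor}, this is equivalent to (3).

Assume it holds, and let $U\subseteq X$ be the set where $D_X$ is $m$-transverse. By Theorem \ref{thm_open}, $U$ is open, and over $U$ every $c_g$ is a quasi-isomorphism on $F_k$ for $k\le m$. Applying $\gr^F_p\DR_Y$ and dualizing gives (2). Finally, (1) is a special case of (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, equivalence of (1)--(4)]
Theorem \ref{thmA} shows that (1) implies (3). If (3) holds, the source and target of $\alpha^{n+1}_b$ vanish at $x$, which gives (2). If (2) holds, then $f$ is $p$-acyclic at $x$ and $n-2p-1<0$. By Proposition \ref{prop_milnor}, the vanishing cycles along every arc are zero near $x$. This is (1).

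By Nakayama's lemma, (3) gives $(\uO^{p,+}_{X/B})_x\simeq0$ for $p>n$, and (4) gives $(\uO^{p,-}_{X/B})_x\simeq0$ for $p<0$. In either case the two complexes agree at $x$ by Lemma \ref{lem_rho}. So (3) and (4) are equivalent.
\end{proof}

This proof shows that all $\rho^p$ and $\alpha^p_b$ are quasi-isomorphisms where $f$ is locally acyclic. They supply canonical, globally defined isomorphisms in (3) and (4).

\section{The left complex over a curve}\label{sec_left}

In this section $B$ is a curve, and we keep the notation $t$, $Z$, $\Phi$.

\begin{construction}\label{cons_beta}
Let $M$ be a complex of mixed Hodge modules representing $\bQ^H_X$, and put $M'=M(1)$. Consider the filtered complexes, with columns in degrees $-2,-1,0$,
\[
L_1=\big[V_{<0}M'\xrightarrow{t}V_{-1}M'\xrightarrow{\partial_t}\gr^V_0M\big],\qquad
L_2=\big[M'\xrightarrow{t}M'\to0\big].
\]
By \eqref{eq_tdt}, $L_1$ is filtered quasi-isomorphic to $[\gr^V_{-1}M'\to\gr^V_0M]$. This represents $i_b^*M=\bQ^H_Z$ \cite[Corollary 2.24]{Sai90}. Trivialize $\omega_B$ by $dt$. By Proposition \ref{prop_compare}, applying $\gr^F_{-p}\DR_Y(-)[p]$ to the evident map $L_1\to L_2$ gives
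\[
\beta^p:\uO^p_Z\longrightarrow\uO^{p,-}_{X/B}|_b.
\]
Where $f$ is smooth, $L_1\to L_2$ is an isomorphism between two copies of the $\cD$-module direct image of $\omega_Z$, up to shift. Such an isomorphism is locally unique up to a scalar. So on that locus $\beta^p$ is the usual identification $\Omega^p_Z=\Omega^p_{X/B}|_Z$, up to a locally constant nonzero factor.
\end{construction}

\begin{theorem}\label{thm_left}
The map $\beta^p$ is a quasi-isomorphism at $x$ if and only if $F_{-p}\Phi\simeq0$ at $x$. In that case the same holds for every $q\ge p$. For $p=0$ the condition is equivalent to local acyclicity at $x$.
\end{theorem}

\begin{proof}
We first compute the cone of $L_1\to L_2$. Put $\bar M=M/V_{<0}M$ and $\bar M'=\bar M(1)$, and let
\[
L_3=\big[M'\to M'\oplus\bar M'\to\bar M\big],\qquad u\mapsto(ut,\bar u),\quad(v,\bar u)\mapsto\overline{v\partial_t}-\bar u\,t\partial_t.
\]
Then $L_1\subseteq L_3$. The quotient is filtered acyclic, since $\partial_t:M'/V_{-1}M'\to M/V_0M$ is a filtered isomorphism by \eqref{eq_tdt}. The projection $L_3\to L_2$ has kernel $[\bar M'\to\bar M]$. Writing $k=-p$, we find that $\beta^p$ is a quasi-isomorphism if and only if
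\[
\theta=t\partial_t:\gr^F_{k-1}\DR_Y\bar M\longrightarrow\gr^F_k\DR_Y\bar M
\]
is one.

Work with stalks at $x$. If $F_k\Phi\simeq0$, then $F_k\gr^V_\lambda M\simeq0$ for all $\lambda\ge0$, by \eqref{eq_phi} and \eqref{eq_tdt}. So both sides of $\theta$ vanish.

Otherwise let $\lambda\ge0$ be maximal with $F_k\gr^V_\lambda M\not\simeq0$. We may replace $\bar M$ by $V_\lambda\bar M$ on both sides of $\theta$. By \eqref{eq_tdt}, $F_{k-1}\gr^V_\lambda M\simeq0$. As in \eqref{eq_low}, the projection
\[
\gr^F_k\DR_Y(V_\lambda\bar M)\to\gr^F_k\DR_Y(\gr^V_\lambda M)
\]
is nonzero on cohomology. Its composite with $\theta$ factors through the acyclic complex $\gr^F_{k-1}\DR_Y(\gr^V_\lambda M)$. So $\theta$ is not a quasi-isomorphism. This proves the first assertion, and the second follows by strictness.

Finally, $F_{-1}D_X\simeq0$ gives $F_{-1}\DD\Phi\simeq0$ by \eqref{eq_phi}. By duality, $\gr^F_j\DR_Y\Phi\simeq0$ for $j\ge1$. If also $F_0\Phi\simeq0$, then all graded pieces vanish and $\Phi=0$ near $x$. By Proposition \ref{prop_milnor}, $D_X$ is then $m$-transverse at $x$ for all $m$, so Theorem \ref{thmB}(2) holds and $f$ is locally acyclic at $x$. The converse is clear.
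\end{proof}

To finish Theorem \ref{thmB} we must pass from an arbitrary isomorphism to $\beta^0$. We use two facts. The sheaf $R=h^0(\uO^0_Z)$ is the structure sheaf of the seminormalization of $Z_\red$ \cite[Proposition 5.2]{Sai00}, and it acts on $\uO^0_Z$. The map $\bD\uO^0_Z\to\bD\cO_{Z_\red}$ is injective on cohomology \cite[Theorem 3.3]{KS16}.

\begin{proof}[Proof of Theorem \ref{thmB}, equivalence with (5)]
Clearly (4) implies (5). Assume (5), put $\cG=\uO^{0,-}_{X/B}$, and shrink so that $\cG|_b\simeq\uO^0_Z$. Composing this isomorphism with $\beta^0$ gives an endomorphism $u$ of $\uO^0_Z$. By Theorem \ref{thm_left} it suffices to show that $u$ is an isomorphism.

As $R$ is a finite birational extension of $\cO_{Z_\red}$, the map $h^0(u)$ is multiplication by some $a\in R$. The maps $u$ and $a$ agree after composition with $\cO_{Z_\red}\to\uO^0_Z$. By the injectivity theorem, $\bD u$ and $\bD a$ agree on cohomology. So it suffices to show that $a$ is a unit. By Krull's principal ideal theorem, we need only check that $h^0(\beta^0)$ is bijective at the scheme-theoretic points $\zeta\in Z$ with $\dim\cO_{Z,\zeta}\le1$.

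Localize at such a $\zeta$. There $\uO^0_Z\simeq R$, as one sees by computing with the normalization. By Nakayama's lemma, $\cG$ is a module in degree $0$ on which $t$ is a nonzerodivisor, and $\cG/t\cG\simeq R$.

Suppose $\dim\cO_{Z,\zeta}=0$. Then $R=k(\zeta)$, so $\cG$ is a cyclic $\cO_{X,\zeta}$-module. By flatness $f$ is smooth at the generic points of $X$, so $\cG$ is nonzero at each of them. As $X$ is reduced, $\cG\simeq\cO_{X,\zeta}$. Thus $Z$ is reduced at $\zeta$ and $f$ is smooth there, so $\beta^0$ is an isomorphism at $\zeta$.

Suppose $\dim\cO_{Z,\zeta}=1$, and let $U$ be the punctured spectrum of $\cO_{X,\zeta}$. A point of $U$ is either a generic point of $Z$, where $f$ is smooth by the previous case, or lies over the generic point of $B$. By Corollary \ref{cor_V}(3), $f$ is locally acyclic over a dense open subset of $B$. So on $U$ the map $\rho^0$ identifies $\cG$ with the sheaf of algebras $h^0(\uO^0_X)$.

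Since $R$ has depth $1$, the module $\cG$ has depth $2$. Hence $\cG=\Gamma(U,\cG)$ is an algebra. Then $R'=\cG/t\cG$ is an algebra, isomorphic to $R$ as a module and generically equal to $\cO_Z$. So $R$ and $R'$ are subrings of the total ring of fractions of $\cO_{Z_\red,\zeta}$ that are isomorphic as fractional ideals. Each is its own endomorphism ring, and therefore $R=R'$.

By Construction \ref{cons_beta}, the element $\beta^0(1)\in R'$ is a nonzero constant on each branch. It satisfies a polynomial over $\bC$ with nonzero constant term, so it is a unit. Hence $\beta^0$ is an isomorphism at $\zeta$.
\end{proof}

\section{Higher Du Bois and higher rational fibers}\label{sec_fib}

The next statement could be deduced from \cite[Theorem 1.1]{Nin26} and Theorem \ref{thmA}. We give a direct proof. It obtains injectivity from local cohomology, in the manner of \cite{MP22,CDO26}.

\begin{proposition}\label{prop_strict}
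If $f$ is flat and $Z=X_b$ is reduced and strict-$m$-Du Bois, then $f$ is $m$-acyclic along $Z$.
\end{proposition}

\begin{proof}
The hypothesis passes to the pullback along an arc, so we may assume that $B$ is a curve. For $q\le m$ the sheaf $\Omega^q_Z=h^0(\uO^q_Z)$ is torsion-free. As in \cite[\S2.1]{Nin26}, the sequence
\[
0\to\Omega^{q-1}_Z\xrightarrow{dt}\Omega^q_X/t\Omega^q_X\to\Omega^q_Z\to0
\]
is then exact, being right exact and generically exact. Its middle term is torsion-free. If $T$ is the $t$-power torsion of $\Omega^q_X$, then $T/tT$ is a torsion subsheaf of that term, so $T=0$ along $Z$. It follows that
\begin{equation}\label{eq_kahler}
\big[\cO_X\xrightarrow{dt}\Omega^1_X\to\cdots\to\Omega^p_X\big]\big|_b\simeq\Omega^p_Z\simeq\uO^p_Z\qquad(p\le m).
\end{equation}

Let $E$ be the filtered dual of $\Omega^\bullet_X\otimes\cD_W$. The maps $\Omega^\bullet_W\to\Omega^\bullet_X\to\uO^\bullet_X$ give $D_X\to E\to D_W$. Forget $F$ and apply $R\Gamma_X$. Since $E$ is supported on $X$ and $R\Gamma_XD_W=D_X$, we obtain a left inverse of $D_X\to E$. By strictness of $D_X$, the map $F_mD_X\to F_mE$ is injective on cohomology.

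Consider the composite $F_\bullet i_b^!D_X\to i_b^!F_\bullet D_X\to i_b^!F_\bullet E$. By the computation in Proposition \ref{prop_compare}, applying $\gr^F_p\DR_Y$ to it gives the dual of \eqref{eq_kahler}. So it is a quasi-isomorphism on $F_m$. Lemma \ref{lem_elkik} gives $F_mD_X\simeq F_mE$ along $Z$. Hence $D_X$ is $m$-transverse along $Z$.
\end{proof}

For a variety $S$ of pure dimension $d$ there are mutually dual maps
\[
\bQ^H_S[d]\xrightarrow{\ a_S\ }\IC_S\xrightarrow{\ a'_S\ }D_S(-d)[-d].
\]
The last complex lies in $D^{\ge0}$, its $\cH^j$ has weights $\ge d+j$, and $a'_S$ identifies $\IC_S$ with $W_d\cH^0$ \cite[\S4.5]{Sai90}. The following weight argument is familiar from the theory of higher rational singularities; compare \cite{PP24}.

\begin{lemma}\label{lem_IC}
If $F_ka'_S$ is surjective on cohomology, then $F_ka_S$ and $F_ka'_S$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
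The map $a'_S$ is injective on cohomology, so $F_ka'_S$ is a quasi-isomorphism. Each pure constituent $L$ of its cone has $F_kL=0$ and weight $\ell>d$. The constituents of the cone of $a_S$ are the modules $(\DD L)(-d)\simeq L(\ell-d)$, and $F_k(L(\ell-d))=F_{k-\ell+d}L=0$.
\end{proof}

\begin{proposition}\label{prop_rat}
Let $B$ be a curve. Let $f$ be flat and $m$-acyclic along a reduced fiber $Z$ of pure dimension $n$. Suppose $\gr^F_{-p}\DR(a_Z)$ is a quasi-isomorphism for $p\le m$. Then $F_{m-n}\Phi\simeq0$.
\end{proposition}

\begin{proof}
Put $k=m-n$. By duality $F_ka'_Z$ is a quasi-isomorphism, and by Lemma \ref{lem_IC} so is $F_ka_Z$. As $Z$ is a reduced Cartier divisor, $X$ has pure dimension $n+1$ near $Z$. Consider
\[
\bQ^H_Z[n]\xrightarrow{\ s\ }\psi\bQ^H_X[n+1]\xrightarrow{\psi(a'_Xa_X)}\psi D_X(-n-1)[-n-1]\xrightarrow{\ s'\ }D_Z(-n)[-n],
\]
where $s$ is specialization and $s'$ is its dual. For reasons of degree and weight, the composite is $a'_Z\,e\,a_Z$ for an endomorphism $e$ of $\IC_Z$. This $e$ is invertible where $f$ is smooth, hence everywhere. So the composite is a quasi-isomorphism on $F_k$. So is $s'$, because $F_m\DD\Phi\simeq0$. It follows that $F_k\psi(a'_X)$ is surjective on cohomology.

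Let $N$ be a mixed Hodge module on $W$. By \eqref{eq_tdt}, the coherent sheaf $F_{k-1}V_{<0}N$ has no $t$-torsion, and its reduction modulo $t$ has a finite filtration with associated graded $F_k\psi N$. So $F_k\psi N=0$ if and only if, near $t=0$, the sheaf $F_{k-1}N$ vanishes where $t\ne0$.

Apply this to the kernels and cokernels of the maps induced on cohomology by $a_X$ and $a'_X$. After shrinking $X$ around $Z$, the map $F_{k-1}a'_X$ is surjective on cohomology over $X\setminus Z$. Lemma \ref{lem_IC} on $X\setminus Z$ then shows that $F_k\psi(a'_Xa_X)$ is a quasi-isomorphism. Hence so is $F_ks$, that is, $F_k\Phi\simeq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Part (1) follows from Proposition \ref{prop_strict} and Theorems \ref{thmA} and \ref{thmB}. If $Z$ is normal and pre-$m$-rational, then $\gr^F_{-p}\DR(a_Z)$ is a quasi-isomorphism for $p\le m$ \cite[Proposition 9.4]{PSV24}. So (2) follows from Proposition \ref{prop_rat} and Theorem \ref{thm_left}.
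\end{proof}

\section{Examples and sharpness}\label{sec_ex}

We begin with a smoothing that satisfies base change in every degree.

\begin{example}
Let $d\ge2$, let $\mu_d$ act on $\bA^3$ with weights $(1,-1,1)$, and let $f:X=\bA^3/\mu_d\to\bA^1$ be induced by $uv-w^d$. This is one of the smoothings of Wahl \cite{Wah81}. The Milnor fiber at the origin is a free $\mu_d$-quotient of the $A_{d-1}$ Milnor fiber. It has $b_1=0$ and Euler characteristic $1$, so it is rationally acyclic. Thus $\Phi=0$, and both complexes satisfy base change in all degrees. The special fiber has a quotient singularity, so it is not strict-$1$-Du Bois \cite[Corollary 1.8]{SS26}.
\end{example}

The remaining examples show that the ranges in Theorem \ref{thmB} cannot be enlarged.

\begin{example}
Let $n\ge1$ and $f=z_0^2+\dots+z_n^2$ on $\bA^{n+1}$. The vanishing cohomology is one-dimensional, of type $(\lceil n/2\rceil,\lceil n/2\rceil)$. So $\alpha^p_0$ is a quasi-isomorphism exactly when $p<n/2$, and the bound in Theorem \ref{thmB}(2) is sharp for every $n$. Similarly, $\beta^p$ is a quasi-isomorphism exactly when $p>\lceil n/2\rceil$.
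\end{example}

\begin{example}
Let $n\ge1$, let $X=\{z_0\cdots z_n(z_0+\dots+z_n-t)=0\}\subseteq\bA^{n+2}$, and let $f=t$. Every intersection of components of $X$ is smooth over $\bA^1$, except for the origin. By the Mayer--Vietoris resolution, $\Phi$ is a shift of $\bQ^H_{\{0\}}$. So $\beta^p$ is a quasi-isomorphism for all $p\ge1$, although $f$ is not locally acyclic. Degree $0$ in Theorem \ref{thmB}(5) cannot be replaced even by all positive degrees together.
\end{example}

\begin{example}
Let $B=\bA^2$ with coordinates $t_1,t_2$, and let $\widetilde X=\bA^1_y\times B$. The curve $\widetilde L=\{y^2=t_1,\ t_2=0\}$ is a double cover of $L=\{t_2=0\}\subseteq B$. Let $\nu:\widetilde X\to X$ be the pinching along $\widetilde L\to L$, so that $\cO_X=\cO_{\widetilde X}\times_{\cO_{\widetilde L}}\cO_L$. The quotient $\nu_*\cO_{\widetilde X}/\cO_X\simeq\cO_L$ has projective dimension one over $B$, so $X$ is flat over $B$.

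For $q\ge2$ we have $\uO^q_X\simeq\nu_*\Omega^q_{\widetilde X}$. Hence $\uO^{p,-}_{X/B}\simeq\nu_*\Omega^p_{\widetilde X/B}$ for all $p\ge0$. Over the origin $\nu$ is bijective, so the left complex satisfies base change there for all $p\ge0$. Over the other points of $L$ the map $\nu$ identifies two points, and base change fails for $p=0$. Local acyclicity is an open condition by Theorems \ref{thmA} and \ref{thmB}, so it fails at $\nu(0)$. Thus the equivalence with (5) in Theorem \ref{thmB} is special to curves.
\end{example}

\end{document}
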